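\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathbb{C}_{\infty}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rational extreme points with and without saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the analytic functions $f$ on the bidisk with positive real part and $f(0)=1$, we determine all extreme points whose Cayley transform is a rational inner function. Knese showed that saturation together with an irreducible denominator is sufficient, and conjectured that both conditions are necessary. Neither is, and we find exactly how many boundary zeros an extreme point can have. We also extend the saturated criterion to any number of variables, and prove that in every dimension $d\geq 2$ the rational extreme points are dense in the whole class.
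\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $PRP_d$ for the class of analytic functions $f$ on the polydisk $\D^d$ with $\re f>0$ and $f(0)=1$. Under local uniform convergence it is a compact convex set. Its extreme points for $d=1$ are the functions $(\tau+z)/(\tau-z)$, $\tau\in\T$, and Rudin \cite{RudinICM} asked for a description when $d>1$. Forelli \cite{Forelli} found a necessary condition, and McDonald \cite{McD90} found an extreme point whose boundary measure is absolutely continuous.

Knese \cite{Knese} proposed studying the subclass $PRPR_d$ of those $f$ for which $F=(f-1)/(f+1)$ is a rational inner function.
\begin{quote}
When is a member of $PRPR_d$ extreme in $PRP_d$?
\end{quote}
We answer this question for $d=2$.

By \cite{FTIP}, each $f\in PRPR_d$ can be written as
\begin{equation}\label{setup}
f=\frac{p+\tp}{a},\qquad a=p-\tp,\qquad F=\frac{\tp}{p},\qquad \tp(z)=z^n\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)}.
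\end{equation}
Here $p$ is a polynomial with no zeros in $\D^d$ and multidegree at most $n=(n_1,\dots,n_d)$, the polynomials $p,\tp$ are coprime, and $\tp(0)=0$. We call $n$ the multidegree of $f$, and all reflections $v\mapsto\tilde v$ are taken at degree $n$.

The \emph{face} $\mcF(f)$ consists of those $g\in PRP_d$ such that $f-t(g-f)\in PRP_d$ for some $t>0$. Thus $f$ is extreme exactly when $\dim\mcF(f)=0$. We rely on the following result, which is also proved in \cite[Section 2]{Knese}.

\begin{theorem}[McDonald \cite{McD87}]\label{mcdonald}
For $f$ as in \eqref{setup}, each element of $\mcF(f)$ equals $f+2v/a$ for a polynomial $v$ of multidegree at most $n$ with $v=\tilde v$ and $v(0)=0$.
\end{theorem}

For $d=2$, the polynomials $p$ and $\tp$ have $2n_1n_2$ common zeros in $\Ci^2$, counted with multiplicity, where $\Ci$ is the Riemann sphere. Let $I(p)$ be the number of these that lie on $\T^2$. One calls $p$ \emph{saturated} if $I(p)=2n_1n_2$.

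\begin{theorem}[Knese \cite{Knese}]\label{knese}
Let $d=2$ and let $p$ have bidegree $n$. If $p$ is saturated and $p-\tp$ is irreducible, then $f$ is extreme.
\end{theorem}

Knese conjectured the converse and verified it in bidegree $(1,1)$. In bidegree $(n_1,1)$, Bickel, Cima and Sola \cite{BCS} showed that $f$ is not extreme when the level set $F=1$ contains a line. We know of no other progress on the conjecture.

Our results involve the sets
\[
X=\{a=0\}\subset\Ci^d,\qquad Y=\{p=\tp=0\}\subset X,\qquad \Gamma=(X\setminus Y)\cap\T^d .
\]
As usual, near $z_j=\infty$ a polynomial regarded as having degree $k_j$ in $z_j$ is multiplied by $z_j^{-k_j}$. In the spirit of \cite{AMS}, an irreducible subvariety of $\Ci^d$ is called \emph{toral} if its points on $\T^d$ are Zariski dense in it.

\begin{definition}\label{linked}
Two distinct irreducible components of $X$ are \emph{linked} if their intersection has an irreducible component that is not toral. Let $c$ be the number of connected components of the resulting graph. We call $p$ \emph{saturated} if every irreducible component of $Y$ is toral.
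\end{definition}

For $d=2$, ``linked'' means ``meeting at a point off $\T^2$'', and saturation has its previous meaning. If $a$ is irreducible then $c=1$.

\begin{definition}
Let $d=2$. Let $\mcA$ be the space of polynomials $q$ of bidegree at most $(n_1-2,n_2-2)$ such that $|q|\leq C|\nabla a|$ on $X\cap\T^2$ for some constant $C$. Let
\[
Q=\bigoplus_{y\in Y\setminus\T^2}\mcO_y/(p,\tp),
\]
where $\mcO_y$ is the local ring of $\Ci^2$ at $y$, and let $\rho:\mcA\to Q$ be the natural map.
\end{definition}

Note that $\dim Q=2n_1n_2-I(p)$. The inequality defining $\mcA$ is automatic if $X$ has no singular point on $\T^2$. If the common zeros off $\T^2$ are simple, then $\rho$ is just evaluation at these zeros. Here is our main theorem.

\begin{theorem}\label{main}
For every $f\in PRPR_2$,
\[
\dim\mcF(f)=(c-1)+\big(2n_1n_2-I(p)-\operatorname{rank}\rho\big).
\]
In particular, $f$ is an extreme point of $PRP_2$ if and only if $c=1$ and $\rho$ is onto.
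\end{theorem}

Theorem \ref{knese} is the case where $X$ is irreducible and $Q=0$. Neither restriction is needed. For instance,
\begin{equation}\label{reducible}
p=2-z_1^2-z_2^2,\qquad f=\frac{(1-z_1^2)(1-z_2^2)}{(1-z_1z_2)(1+z_1z_2)}
\end{equation}
gives an extreme point: $p$ is saturated, and the two components of $X$ meet at $(0,\infty)$. As for saturation, only about half of the common zeros have to lie on the torus.

\begin{theorem}\label{count}
Let $n_1,n_2\geq1$. There is an extreme point $f\in PRPR_2$ of bidegree $(n_1,n_2)$ with $I(p)=k$ if and only if $k$ is even and
\[
n_1n_2+n_1+n_2-1\leq k\leq 2n_1n_2 .
\]
For each such $k$ one can take $p$ of bidegree exactly $(n_1,n_2)$.
\end{theorem}

\begin{corollary}\label{conj}
Knese's conjecture holds in bidegree $(n_1,n_2)$ if and only if $\min(n_1,n_2)\leq1$.
\end{corollary}

Section \ref{secex} gives an explicit non-saturated extreme point with irreducible denominator.

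In more variables we do not have a formula like that of Theorem \ref{main} for every $p$. We do have a boundedness criterion (Proposition \ref{face}), and the following extension of Theorem \ref{knese}.

\begin{theorem}\label{sat}
Let $d\geq2$ and let $f\in PRPR_d$ with $p$ saturated. Then $\mcF(f)$ is a simplex of dimension $c-1$. In particular, $f$ is extreme if and only if $c=1$.
\end{theorem}

Our last result bears on Rudin's original question. It shows that $PRP_d$ shares the best known property of Poulsen's simplex \cite{Poulsen}, in complete contrast with the case $d=1$.

\begin{theorem}\label{dense}
For every $d\geq2$, the extreme points of $PRP_d$ that belong to $PRPR_d$ are dense in $PRP_d$. Consequently, the extreme points of $PRP_d$ form a dense $G_\delta$ set.
\end{theorem}

The second sentence follows from the first because the extreme points of a metrizable compact convex set always form a $G_\delta$.

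Several ideas below have precedents. Slicing is the method of \cite{McD87,Knese}, and the use of nonnegative trigonometric polynomials in this problem goes back to \cite{McD82}. Proposition \ref{face} is a polydisk counterpart of the description of interlacers by Kummer, Plaumann and Vinzant \cite{KPV}. For smooth hyperbolic plane curves, Kummer, Naldi and Plaumann \cite{KNP} used a dimension count to prove an analogue of the lower bound in Theorem \ref{count}. Baldi, Blekherman and Sinn \cite{BBS} used Riemann--Roch to study faces of cones of nonnegative forms on smooth curves. Our curves may be singular and reducible, and this is the source of $c$ and of the space $\mcA$.

\section{Faces and the level set $F=1$}

Keep the notation \eqref{setup} and put $|n|=n_1+\dots+n_d$. The coefficient of $z^n$ vanishes in $p$, while the coefficients of $1$ and $z^n$ in $a$ do not vanish. Hence every factor of $a$ also has nonzero constant and top coefficients.

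Since $\tilde a=-a$, the set $X$ is invariant under $\sigma(z)=(1/\bar z_1,\dots,1/\bar z_d)$. Since $|F|<1$ on $\D^d$, it misses both $\D^d$ and $\sigma(\D^d)$. Every component of $Y=X\cap\{p=0\}$ has dimension $d-2$.

Call $\zeta\in\T^d$ \emph{regular} if $p(\lambda\zeta)$ and $\tp(\lambda\zeta)$ have no common zero $\lambda\in\C$. The cone over $Y\cap\C^d$ lies in an algebraic hypersurface, so regular points are dense in $\T^d$.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item If $b$ divides $a$, $z'\in\T^{d-1}$, and $b(z',\cdot)\not\equiv0$, then all zeros of $b(z',\cdot)$ in $\Ci$ lie on $\T$.
\item If $\zeta$ is regular, then $a(\lambda\zeta)$ has $|n|$ simple zeros $\lambda_j$, each $\lambda_j\zeta$ lies in $\Gamma$, and
\begin{equation}\label{slice}
f(\lambda\zeta)=\sum_j m_j\frac{\lambda_j+\lambda}{\lambda_j-\lambda},\qquad m_j>0,\quad \sum_j m_j=1 .
\end{equation}
In particular, $a$ has no repeated factor and $\Gamma$ meets every component of $X$.
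\item $|p|\leq\sqrt d\,|\nabla a|$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), approach $z'$ from $\D^{d-1}$ and from $\sigma(\D^{d-1})$, and apply Hurwitz's theorem.

For every $\zeta\in\T^d$, the slice $F_\zeta(\lambda)=F(\lambda\zeta)$ is a finite Blaschke product vanishing at $0$. If $\zeta$ is regular its degree is $|n|$, and (2) is its Herglotz representation.

If $\zeta\in\Gamma$ then $F_\zeta(1)=1$, so $F_\zeta'(1)\geq1$ by the Schwarz lemma. From $F=1-a/p$ we get $F_\zeta'(1)=-\sum_j\zeta_j\partial_ja(\zeta)/p(\zeta)$, which proves (3).
\end{proof}

Let $W$ be the complex vector space of polynomials $v$ of multidegree at most $n$ such that $v/p$ is bounded on $\Gamma$. If $v=\tilde v$, then on $\Gamma$ we have $\overline{v/p}=\tilde v/\tp=v/p$, so $v/p$ is real there.

\begin{prop}\label{face}
For $f\in PRPR_d$,
\[
\mcF(f)=\{f+2v/a:\ v\in W,\ v=\tilde v,\ v(0)=0,\ v/p\geq-1\text{ on }\Gamma\}.
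\]
This is a compact subset of $PRPR_d$ of dimension $\dim_\C W-2$.
\end{prop}

\begin{proof}
Let $v$ be as in Theorem \ref{mcdonald} and put $g=f+2v/a$. We claim that $g\in PRP_d$ if and only if $v/p\geq-1$ on $\Gamma$.

Let $\zeta\in\Gamma$. As $r\nearrow1$ we have $(1-r)f(r\zeta)\to2/F_\zeta'(1)>0$ and $g(r\zeta)/f(r\zeta)\to1+(v/p)(\zeta)$. So the condition is necessary.

Conversely, for regular $\zeta$ we have
\[
g(\lambda\zeta)=\sum_j m_j\Big(1+\frac vp(\lambda_j\zeta)\Big)\frac{\lambda_j+\lambda}{\lambda_j-\lambda}.
\]
Indeed, the two sides have the same poles and residues. Their difference is therefore constant, and it is zero because each side takes opposite values at $0$ and $\infty$. If $v/p\geq-1$ on $\Gamma$, it follows by density that $\re g\geq0$ on $r\T^d$ for all $r<1$. The minimum principle then gives $g\in PRP_d$.

Applying the claim to $v$ and $-tv$ yields the description of $\mcF(f)$. This set is closed in $PRP_d$, and the Cayley transforms $(\tp+v)/(p+v)$ of its elements are rational inner.

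Finally, $W$ is invariant under the conjugate-linear involution $v\mapsto\tilde v$, so its fixed vectors form a real space of dimension $\dim_\C W$. That space contains $p+\tp$ and $ia$, whose values at $0$ are $p(0)$ and $ip(0)$. Hence $v(0)=0$ imposes exactly two real conditions.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $d=2$. We use three standard facts about a reduced, possibly reducible, projective curve $C$ and its dualizing sheaf $\omega_C$. See \cite[Chapter II]{BHPV}, \cite[Section 5.2]{Conrad} and \cite[III.7]{Hartshorne}.

\begin{itemize}
\item[(R1)] The stalk $\omega_{C,y}$ consists of the meromorphic $1$-forms $\eta$ on the normalization such that, for every $g\in\mcO_{C,y}$, the residues of $g\eta$ at the points above $y$ sum to zero. In particular, it contains every form with no poles above $y$.
\item[(R2)] If $C$ lies on a smooth surface $S$, then $\omega_C=K_S(C)|_C$. Where $C$ has reduced equation $a(z_1,z_2)=0$, this sheaf is freely generated by $\eta_0=dz_1/\partial_2a=-dz_2/\partial_1a$.
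\item[(R3)] For an effective Cartier divisor $Z$ on $C$,
\[
h^0(\mcO_C(Z))-h^0(\omega_C(-Z))=\deg Z+h^0(\mcO_C)-h^0(\omega_C).
\]
\end{itemize}

On $S=\Ci^2$ we have $H^1(\mcO_S)=H^0(K_S)=H^1(K_S)=0$. Hence every section of $\mcO_X(n)$ comes from a polynomial of bidegree at most $n$. Likewise $q\mapsto q\eta_0$ identifies the polynomials of bidegree at most $(n_1-2,n_2-2)$ with $H^0(\omega_X)$.

Let $\nu:\hat X\to X$ be the normalization. The next lemma is the known smoothness of the branches of such curves at the torus (see \cite{BKPS}). We include a short proof.

\begin{lemma}\label{branches}
If $\nu(x)\in\T^2$, then $z_1$ or $z_2$ is a local coordinate on $\hat X$ at $x$, and $x$ is a limit of other points of $\nu^{-1}(\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $z_1$ is nonconstant on the component containing $x$. By Lemma \ref{basic}(1), on this component $|z_1|=1$ implies $|z_2|=1$.

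Suppose $z_1-z_1(x)$ vanishes to order $k$ at $x$. Near $x$, the set $|z_1|=1$ consists of $2k$ arcs issuing from $x$. Apart from $x$, their points lie above smooth points of $X$ that belong to $\Gamma$. They are therefore fixed by the lift of $\sigma$ to $\hat X$. The fixed set of an antiholomorphic involution is a one-dimensional submanifold, so $k=1$.
\end{proof}

The lemma has two consequences.
\begin{itemize}
\item[(i)] A meromorphic function on $\hat X$ is bounded on $\nu^{-1}(\Gamma)$ if and only if it has no poles above $\T^2$.
\item[(ii)] For a polynomial $q$, the form $q\eta_0$ has no poles above $\T^2$ if and only if $|q|\leq C|\nabla a|$ on $\Gamma$, or equivalently on $X\cap\T^2$.
\end{itemize}
For (ii), note that where $z_1$ is a local coordinate, the identity $\partial_1a=-\partial_2a\cdot dz_2/dz_1$ makes $|\partial_2a|$ comparable to $|\nabla a|$.

Let $X'$ be obtained from $X$ by normalizing the singular points on $\T^2$ and no others. Two components meet in $X'$ exactly when they are linked, so $h^0(\mcO_{X'})=c$. By (R1) and (ii),
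\[
H^0(\omega_{X'})=\{q\eta_0:q\in\mcA\}.
\]
Let $Z$ be the Cartier divisor on $X'$ that is defined by $p$ away from $\T^2$ and is trivial above $\T^2$. Since $(a,p)=(p,\tp)$, we have $\deg Z=\dim Q$, and $H^0(\omega_{X'}(-Z))$ corresponds to $\ker\rho$. Thus (R3) gives
\begin{equation}\label{RR}
h^0(\mcO_{X'}(Z))=c+\dim Q-\operatorname{rank}\rho .
\end{equation}

By (i), $v\mapsto v/p$ maps $W$ into $H^0(\mcO_{X'}(Z))$. Its kernel is $\C a$, because $a$ is squarefree and has bidegree $n$.

We claim that this map is onto. Let $h\in H^0(\mcO_{X'}(Z))$. Away from $\T^2$, the product $hp$ is a regular section of $\mcO_X(n)$. Now let $y\in X\cap\T^2$. By Lemma \ref{basic}(3) and (ii), the form $p\eta_0$ has no poles above $y$, and so neither does $hp\eta_0$. By (R1) and (R2) the latter form lies in $\mcO_{X,y}\eta_0$, which says that $hp\in\mcO_{X,y}$. So $hp$ is a global section of $\mcO_X(n)$ and comes from a polynomial $v$. By (i), $v\in W$.

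Therefore $\dim W=1+h^0(\mcO_{X'}(Z))$. Proposition \ref{face} and \eqref{RR} now give the formula in Theorem \ref{main}. Both of its terms are nonnegative, so they must both vanish for $f$ to be extreme. \qed

\section{Saturated polynomials in $d$ variables}

In this section we prove Theorem \ref{sat}. We will use the following observation twice.

\begin{lemma}\label{poles}
A rational function that is bounded on a dense subset of $\T^k$ has no toral component in its polar hypersurface.
\end{lemma}

\begin{proof}
Write the function as $g_1/g_2$ in lowest terms. By continuity $|g_1|\leq C|g_2|$ on $\T^k$, so an irreducible factor of $g_2$ with toral zero set would divide $g_1$.
\end{proof}

\begin{lemma}\label{constant}
If $p$ is saturated and $v\in W$, then $h=v/p$ is constant on each irreducible component of $X$, and linked components have the same constant.
\end{lemma}

\begin{proof}
Fix a component. After relabeling the variables, its equation has degree $k\geq1$ in $z_d$. Let $\pi:\Ci^d\to\Ci^{d-1}$ forget $z_d$. Let $e(z')$ be any elementary symmetric function of the values of $h$ at the $k$ points of the component above a generic $z'$. Then $e$ is rational.

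Since $h$ is continuous on $X\setminus Y$ and $\pi$ is proper, $e$ is locally bounded off $\pi(Y)$. The components of $\pi(Y)$ are toral and have dimension at most $d-2$. So every component of the polar hypersurface of $e$ is toral.

On the other hand, for generic $z'\in\T^{d-1}$ the $k$ points lie in $\Gamma$, by Lemma \ref{basic}(1). Hence $e$ is bounded on a dense subset of $\T^{d-1}$. By Lemma \ref{poles} it has no poles, so it is constant. Thus $h$ takes finitely many values on a Zariski open part of the component, and is constant.

If two components are linked, their intersection has a non-toral component of dimension $d-2$. By saturation this is not contained in $Y$. Evaluating $h$ at one of its points outside $Y$ shows that the two constants agree.
\end{proof}

\begin{lemma}\label{split}
Suppose $a=b_1b_2$ with $b_1,b_2$ nonconstant, and every component of $\{b_1=b_2=0\}$ is toral. Then there is $v\in W$ with $v=p$ on $\{b_1=0\}$ and $v=0$ on $\{b_2=0\}$.
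\end{lemma}

\begin{proof}
Use the coordinates $z=\lambda(s,1)$ on $(\C^*)^d$, where $s\in(\C^*)^{d-1}$. Each $b_j$ is a polynomial in $\lambda$ over $\C[s^{\pm1}]$ whose leading and constant coefficients are units. Also $\deg_\lambda p<\deg_\lambda a$. Partial fractions give
\[
\frac pa=\frac{q_1}{b_1}+\frac{q_2}{b_2},\qquad \deg_\lambda q_j<\deg_\lambda b_j .
\]
The coefficients of $q_j$ lie in $\C[s^{\pm1}][1/R]$, where $R(s)$ is the resultant of $b_1$ and $b_2$. The zero set of $R$ in $(\C^*)^{d-1}$ is the projection of $\{b_1=b_2=0\}\cap(\C^*)^d$, so its components are toral.

If $(s,1)\in\T^d$ is regular, then \eqref{slice} gives $p/a=\sum m_k\lambda_k/(\lambda_k-\lambda)$, and $q_j/b_j$ is a part of this sum. Hence $|q_j|\leq2|b_j|$ for $|\lambda|=1/2$. The coefficients of $q_j$ are thus bounded on a dense subset of $\T^{d-1}$, and by Lemma \ref{poles} they are Laurent polynomials.

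It follows that on $(\C^*)^d$, $p$ belongs to the ideal sheaf $\mathcal I$ generated by $b_1,b_2$. A complete intersection has no embedded components, and each component here meets $(\C^*)^d$. So $p$ is a section of $\mathcal I(n)$ on all of $\Ci^d$.

Let $n',n''$ be the multidegrees of $b_1,b_2$. The Koszul sequence
\[
0\to\mcO\to\mcO(n')\oplus\mcO(n'')\to\mathcal I(n)\to0
\]
and $H^1(\Ci^d,\mcO)=0$ give $p=u_1b_2+u_2b_1$ with $\deg u_1\leq n'$ and $\deg u_2\leq n''$. Take $v=u_1b_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
By Lemma \ref{constant}, recording the values of $v/p$ defines a linear map $W\to\C^c$ with kernel $\C a$. If $c=1$ it is onto because $p\in W$. If $c>1$, apply Lemma \ref{split} to each connected component of the graph in Definition \ref{linked} to see that it is again onto.

So $\dim W=c+1$. By Proposition \ref{face}, $\mcF(f)$ is a compact set of dimension $c-1$ cut out by $c$ affine inequalities. It is therefore a simplex.
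\end{proof}

For example, the harmonic mean
\[
f=d\Big/\sum_{j=1}^d\frac{1+z_j}{1-z_j}
\]
is extreme in every dimension. Here $X$ is the closure of a hyperplane in the coordinates $(1+z_j)/(1-z_j)$, and $Y$ is the union of the toral sets $\{z_j=z_k=1\}$, $j<k$.

\section{Preliminaries for Theorems \ref{count} and \ref{dense}}\label{prelim}

Both proofs take place inside the face of $(1+z^n)/(1-z^n)$, where all $n_j\geq1$. For this function $p=1$, and $\Gamma=\{\zeta\in\T^d:\zeta^n=1\}$ is a compact group of dimension $d-1$.

Let $B=\{\beta\in\Z^d:0\leq\beta_j\leq n_j\text{ for all }j\}$. The monomials $\zeta^\beta$, $\beta\in B$, are distinct characters of $\Gamma$, except that $\zeta^n=1$. Their span is closed under conjugation. Let $\mcR$ be the space of real-valued functions in this span, and write $\hat u(\beta)=\int_\Gamma u\,\bar\zeta^\beta$, using normalized Haar measure.

By Proposition \ref{face}, the face of $(1+z^n)/(1-z^n)$ is affinely isomorphic to the set $\{u\in\mcR:u\geq0,\ \hat u(0)=1\}$ by means of
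\begin{equation}\label{fu}
f_u=\frac{1+z^n+2v}{1-z^n},\qquad v=\sum_{\beta\in B\setminus\{0,n\}}\hat u(\beta)z^\beta .
\end{equation}
Since $f_u+1$ has no zeros in $\D^d$, neither does $1+v$. The extreme points of this face are extreme in $PRP_d$ and belong to $PRPR_d$.

Fix $u_0\in\mcR$, together with local coordinates near its zeros, and assume:
\begin{itemize}
\item[(H)] $u_0\geq0$, its zero set $D$ is finite, the Hessian $\nabla^2u_0(y)$ is positive definite for each $y\in D$, and the restriction map $\mcR\to\R^D$ is onto.
\end{itemize}
For $u$ near $u_0$, the implicit function theorem continues each $y\in D$ to a nondegenerate local minimum $y(u)$ of $u$. Put
\[
\mu(u)=\big(u(y(u))\big)_{y\in D}\in\R^D .
\]
The derivative of $\mu$ at $u$ is $g\mapsto(g(y(u)))_{y\in D}$, so $\mu$ is a submersion near $u_0$. If all entries of $\mu(u)$ are nonnegative, then $u\geq0$, and its zeros are the points $y(u)$ corresponding to the vanishing entries.

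The next lemma is needed only for Theorem \ref{dense}. Its proof is a differentiation in the style of Terracini's lemma. Define
\[
T=\{g\in\mcR:g|_D=0\},\qquad V=\{\nabla g|_D:g\in T\}\subset(\R^{d-1})^D,\qquad \kappa=\dim T-\dim V .
\]

\begin{lemma}\label{rigid}
Assume \textup{(H)}. There are nonnegative $u_k\in\mcR$ with $u_k\to u_0$ having the following property. Suppose $h_k\in\mcR$ satisfy $0\leq h_k\leq u_k$, and $h$ is a limit point of $(h_k)$. Then the matrices
\[
H(y)=\nabla^2h(y)\,\nabla^2u_0(y)^{-1},\qquad y\in D,
\]
acting pointwise on $(\R^{d-1})^D$, satisfy $\dim(V+HV)\leq\dim V+\kappa$.
\end{lemma}

\begin{proof}
Near $u_0$, the set $M=\mu^{-1}(0)$ is a manifold of nonnegative functions. Its tangent space at $u$ is
\[
T_u=\{g\in\mcR:g(y(u))=0\text{ for all }y\in D\}.
\]
Let $V_u$ and $N_u$ be the range and kernel of the map $g\mapsto(\nabla g(y(u)))_{y\in D}$ on $T_u$. The rank of this map is lower semicontinuous, so it is locally constant on a dense open set $M'\subset M$. Choose $u_k\in M'$ converging to $u_0$.

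Fix $u\in M'$ and $h\in N_u$. We claim that $V_u$ is invariant under the matrices $\nabla^2h\,(\nabla^2u)^{-1}$, evaluated at the points $y(u)$.

Given $g\in T_u$, take a smooth path $u^t$ in $M'$ with $u^0=u$ and initial velocity $g$. As the rank is locally constant, there is a smooth path $h^t\in N_{u^t}$ with $h^0=h$. Write $y^t=y(u^t)$, and differentiate at $t=0$ the identities
\[
\nabla u^t(y^t)=0,\qquad h^t(y^t)=0,\qquad \nabla h^t(y^t)=0 .
\]
At each point $y(u)$ we obtain
\[
\nabla g+\nabla^2u\,\dot y=0,\qquad \dot h=0,\qquad \nabla\dot h+\nabla^2h\,\dot y=0 .
\]
Thus $\dot h\in T_u$ and $\nabla\dot h=\nabla^2h\,(\nabla^2u)^{-1}\nabla g$ at these points, which proves the claim.

Now $0\leq h_k\leq u_k$ implies $h_k\in N_{u_k}$. Pass to a subsequence along which $h_k\to h$ and the spaces $V_{u_k}$ converge in a Grassmannian to some $V_\infty$. By the claim, $HV_\infty\subset V_\infty$. Since $T_{u_k}\to T$, we also have $V\subset V_\infty$ and $\dim V_\infty\leq\dim T=\dim V+\kappa$.
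\end{proof}

\section{Completion of the proof of Theorem \ref{count}}

We first show necessity. The reflection $\sigma$ preserves $Y$ and its multiplicities, and has no fixed points off $\T^2$. So $\dim Q$ and $I(p)$ are even. If $f$ is extreme, Theorem \ref{main} gives
\[
2n_1n_2-I(p)=\dim Q\leq\dim\mcA\leq(n_1-1)(n_2-1),
\]
which is the stated lower bound.

For existence, we take $X=\{z_1^{n_1}z_2^{n_2}=1\}$. All components of $X$ pass through $(0,\infty)$, so $c=1$. Since $X$ is smooth along $\T^2$, the space $\mcA$ contains all polynomials of bidegree at most $(n_1-2,n_2-2)$.

On $\Gamma$, let
\[
u_0=2-\zeta_1^{n_1}-\zeta_2^{n_2}=|1-\zeta_1^{n_1}|^2 .
\]
Its zero set is the grid $D=\{\zeta_1^{n_1}=\zeta_2^{n_2}=1\}$. The monomials indexed by $B$ give all characters of $D$, so (H) holds. Let $\partial=n_2z_1\partial_1-n_1z_2\partial_2$, a vector field tangent to $X$.

\begin{lemma}\label{grid}
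If $0\leq2N\leq(n_1-1)(n_2-1)$, there is a set $S\subset D$ of $N$ points such that $q\mapsto(q|_S,\partial q|_S)$ maps $\mcA$ onto $\C^{2N}$.
\end{lemma}

\begin{proof}
The property passes to subsets, so we may take $N=\lfloor(n_1-1)(n_2-1)/2\rfloor$. Let $r=\lfloor(n_1-1)/2\rfloor$. Choose $n_2-1$ points of $D$ on each of $r$ columns $z_1=\tau_1,\dots,\tau_r$. If $n_1$ is even, choose also $\lfloor(n_2-1)/2\rfloor$ points on one more column. This gives $N$ points.

Suppose $q$ is in the kernel. As its degree in $z_2$ is at most $n_2-2$, it vanishes identically on the $r$ columns. The condition on $\partial q$ then makes $\partial_1q$ vanish at the chosen points of these columns, and hence on the whole columns. So $q=q_1\prod_j(z_1-\tau_j)^2$.

If $n_1$ is odd, this forces $q=0$. If $n_1$ is even, then $q_1$ depends only on $z_2$ and has $\lfloor(n_2-1)/2\rfloor$ prescribed double zeros. In both cases the rank is $2N$.
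\end{proof}

Given $k$ as in the theorem, write $k=2n_1n_2-2N$ and choose $S$ as in Lemma \ref{grid}. Since $\mu$ is a submersion, there are $u_\eps\to u_0$ as $\eps\searrow0$ such that $\mu(u_\eps)$ equals $\eps$ on $S$ and $0$ on $D\setminus S$.

Apply \eqref{fu} to $u_\eps/\hat u_\eps(0)$. We obtain $f_\eps\in PRPR_2$ with $p_\eps=1+v$ and $p_\eps-\tp_\eps=1-z^n$. The polynomials $p_\eps,\tp_\eps$ are coprime because $u_\eps$ has finitely many zeros on $\Gamma$. Moreover $p_\eps\to(2-z_1^{n_1}-z_2^{n_2})/2$, so $p_\eps$ has bidegree $n$ for small $\eps$.

Near $y\in D$, parametrize $X$ by $\theta\mapsto(y_1e^{in_2\theta},y_2e^{-in_1\theta})$ with $\theta$ complex. The limit of $p_\eps$ becomes $1-\cos(n_1n_2\theta)$. By Hurwitz's theorem, $p_\eps$ has two zeros tending to $\theta=0$. By B\'ezout's theorem, these account for all its zeros on $X$.

If $y\notin S$, the two zeros form a real double zero. If $y\in S$, then $p_\eps$ is positive for small real $\theta$, so they are distinct non-real conjugates $\theta_\pm$. Hence $I(p_\eps)=k$, and $\rho$ is evaluation at $2N$ distinct points.

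For $y\in S$, the functionals
\[
q\mapsto q(\theta_+),\qquad q\mapsto\frac{q(\theta_+)-q(\theta_-)}{\theta_+-\theta_-}
\]
converge to $q(y)$ and $i\,\partial q(y)$. By Lemma \ref{grid}, $\rho$ is onto for small $\eps$. By Theorem \ref{main}, $f_\eps$ is extreme. \qed

\section{Completion of the proof of Theorem \ref{dense}}

Taylor polynomials of dilations show that polynomials with positive real part on $\overline{\D}^d$ are dense in $PRP_d$. Let $f_0\in PRP_d$ be such a polynomial, of degree at most $K\geq1$ in each variable. Put $\varphi=\re f_0$ on $\T^d$, with Fourier coefficients $\hat\varphi(\beta)$. Then $\hat\varphi(0)=1$ and $|\hat\varphi(\beta)|\leq1$.

Assume, for a contradiction, that $f_0$ is not a limit of extreme points belonging to $PRPR_d$. We work in the setting of Section \ref{prelim} with $n=(L,\dots,L)$, and let $L\to\infty$.

\subsection*{Step 1: a consequence of the assumption}
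There are a finite set $J\subset\Z_+^d\setminus\{0\}$ and $\delta>0$ such that the following holds for all large $L$.
\begin{itemize}
\item[$(*)$] For each nonnegative $u\in\mcR$ there are $h\in\mcR$ and $\beta\in J$ with $0\leq h\leq u$ and
\[
|\hat h(\beta)-\hat h(0)\hat\varphi(\beta)|\geq\delta\,\hat u(0).
\]
\end{itemize}

Indeed, convergence in $PRP_d$ is the same as convergence of Taylor coefficients. So there are $J$ and $\delta_0>0$ such that every extreme point in $PRPR_d$ differs from $f_0$ by at least $4\delta_0$ in some coefficient indexed by $J$. For large $L$, the coefficients of $z^\beta$, $\beta\in J$, in $f_u$ and $f_0$ are $2\hat u(\beta)$ and $2\hat\varphi(\beta)$.

Normalize $\hat u(0)=1$, and write $u$ as a finite convex combination $\sum r_jg_j$ with each $f_{g_j}$ extreme. For each $j$ there are $\beta\in J$ and $\omega\in\{\pm1,\pm i\}$ with
\[
\re\big(\omega(\hat g_j(\beta)-\hat\varphi(\beta))\big)\geq\delta_0 .
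\]
Some pair $(\beta,\omega)$ serves for indices $j$ of total weight at least $1/(4|J|)$. Let $h$ be the sum of $r_jg_j$ over these indices. Then $(*)$ holds with $\delta=\delta_0/(4|J|)$.

\subsection*{Step 2: choice of a profile}
For $0<\eps\leq1$ and $x\in(\R/2\pi\Z)^{d-1}$, put
\[
\Phi(x)=(1-\cos x_1)+\eps\sum_{j=2}^{d-1}(1-\cos x_j),\qquad \Sigma=\{0,1\}^{d-1}\cup\{0,-1\}^{d-1}.
\]
We can fix $\eps$ so small that every trigonometric polynomial $w$ with spectrum in $\Sigma$ and $|w|\leq\|\varphi\|_\infty\Phi$ satisfies
\begin{equation}\label{quad}
|\hat w(0)-\partial_1^2w(0)|\leq\delta/3 .
\end{equation}

Otherwise, letting $\eps\to0$ in this finite-dimensional space, we would find $w$ with $|w|\leq C(1-\cos x_1)$ and $\hat w(0)\neq\partial_1^2w(0)$. Such a $w$ equals $b(x_2,\dots,x_{d-1})(1-\cos x_1)$. The coefficients of $e^{ix_1}$ and $e^{-ix_1}$ are both $-b/2$, so the spectrum of $b$ lies in $\{0,1\}^{d-2}\cap\{0,-1\}^{d-2}$. Thus $b$ is constant, and $\hat w(0)=b=\partial_1^2w(0)$, a contradiction.

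From now on, implied constants may depend on $d,K,J,\eps$ and on a fixed frequency $\xi$, but not on $L$.

\subsection*{Step 3: a lattice of zeros}
Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and set
\[
\alpha_j=(K,\dots,K)+(L-dK)e_j,\qquad \Lambda=\Z\alpha_1+\dots+\Z\alpha_d .
\]
Then $\alpha_1+\dots+\alpha_d=n$. The equations $\zeta^{\alpha_j}=e^{ix_j}$, $j<d$, define a covering homomorphism $x:\Gamma\to(\R/2\pi\Z)^{d-1}$, which we use for local coordinates. Its kernel $D$ is a finite group with dual group $\Z^d/\Lambda$.

Let $\ell_1,\dots,\ell_{d-1}$ be the standard basis of $\R^{d-1}$ and let $\ell_d=-(\ell_1+\dots+\ell_{d-1})$. Then $\zeta^{\alpha_j}=e^{i\ell_j\cdot x}$ on $\Gamma$ for all $j\leq d$. Define
\[
u_0(\zeta)=\varphi(\zeta)\,\Phi(x(\zeta)).
\]
For large $L$ we have $\alpha_j+\gamma\in B\setminus\{0,n\}$ whenever $\gamma\in\Z^d\cap[-K,K]^d$. Hence $u_0\in\mcR$ and $\hat u_0(0)=1+(d-2)\eps\geq1$.

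The zero set of $u_0$ is $D$, and there $\nabla^2u_0=\varphi P$ with $P=\operatorname{diag}(1,\eps,\dots,\eps)$. The parallelepiped spanned by the $\alpha_j$ lies in $[0,L]^d$, so $B$ meets every class $\chi\in\Z^d/\Lambda$. Thus (H) holds.

We now compute $V$ and estimate $\kappa$, complexifying all spaces. They are invariant under translation by $D$, so they split according to the characters $\chi$ of $D$. The $\chi$-part of $T$ is spanned by the differences $\zeta^\beta-\zeta^{\beta'}$ with $\beta,\beta'\in\chi\cap B$. Therefore
\[
V=\bigoplus_\chi\chi\otimes E_\chi,\qquad E_\chi=\operatorname{span}\Big\{\sum_jt_j\ell_j:\ \sum_jt_j\alpha_j\in(\chi\cap B)-(\chi\cap B)\Big\}.
\]

Suppose $\beta,\beta'$ lie within a bounded distance of $B$, and $\beta'-\beta=\sum t_j\alpha_j$ with $t_j\in\Z$. Summing the coordinates shows that $\sum t_j$ is bounded. It follows that
\begin{equation}\label{lifts}
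\beta_j'-\beta_j=Lt_j+O(1).
\end{equation}
So for large $L$ we have $t_j\in\{0,\pm1\}$, and $t_j\neq0$ forces $\beta_j$ to be within $O(1)$ of $0$ or $L$.

If $\beta\in B$ has at most one such coordinate, its class meets $B$ in at most two points, and these differ by some $\alpha_j$. Since $\ell_j\neq0$, this class contributes nothing to the kernel of the map $T\to V$. Only $O(L^{d-2})$ other points of $B$ remain. Hence
\begin{equation}\label{kappa}
\kappa=O(L^{d-2}).
\end{equation}

Apply $(*)$ to the functions $u_k$ of Lemma \ref{rigid} and pass to a limit point. For each large $L$ we obtain $h\in\mcR$ with $0\leq h\leq u_0$ such that
\begin{equation}\label{far}
\max_{\beta\in J}|\hat h(\beta)-\hat h(0)\hat\varphi(\beta)|\geq\delta ,
\end{equation}
and such that $H=\nabla^2h\,(\varphi P)^{-1}$ satisfies $\dim(V+HV)\leq\dim V+\kappa$. On $D$ we have $0\leq\nabla^2h\leq\varphi P$, so $\|H(y)\|\leq1/\eps$.

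\subsection*{Step 4: $H$ is asymptotically a constant scalar}
For $\xi\in\Z^d$ put $\hat H(\xi)=|D|^{-1}\sum_{y\in D}H(y)\bar y^\xi$. Pass to a sequence $L\to\infty$ along which every $\hat H(\xi)$ converges to a matrix $A_\xi$. We claim that $A_0=\theta I$ for some scalar $\theta$, and that $A_\xi=0$ for $\xi\neq0$.

Let $\Pi$ be the orthogonal projection of $\ell^2(D;\C^{d-1})$ onto $V$. The operator $(I-\Pi)H\Pi$ has rank at most $\kappa$ and norm at most $1/\eps$. By \eqref{kappa}, the square of its Hilbert--Schmidt norm is $O(L^{d-2})$.

Fix $\xi$ and $j$. Consider the points $\beta\in B$ with $L/3\leq\beta_k\leq2L/3$ for $k\neq j$, and with
\[
\beta_j=(d-1)K\quad\text{if }\xi_j>0,\qquad \beta_j=0\quad\text{if }\xi_j\leq0 .
\]
By \eqref{lifts}, the class of such a $\beta$ meets $B$ exactly in $\{\beta,\beta+\alpha_j\}$. So these points give at least a constant times $L^{d-1}$ distinct classes, and $E_\beta=\C\ell_j$ for each of them.

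The class of $\beta+\xi$ meets $B$ only within $\{\beta+\xi,\ \beta+\xi+\alpha_j\}$. If $\xi_j\neq0$, our choice of $\beta_j$ puts one of these two points outside $B$. Thus $E_{\beta+\xi}$ is a space $E$ independent of $\beta$, namely $E=0$ if $\xi_j\neq0$ and $E=\C\ell_j$ if $\xi_j=0$.

The vectors $y^\beta\ell_j$ are mutually orthogonal elements of $V$. The component of $H(y^\beta\ell_j)$ in the class of $\beta+\xi$ is $y^{\beta+\xi}\hat H(\xi)\ell_j$. The Hilbert--Schmidt bound therefore gives
\[
\operatorname{dist}\big(\hat H(\xi)\ell_j,E\big)^2=O(1/L).
\]
In the limit, each $\ell_j$ is an eigenvector of $A_\xi$, with eigenvalue $0$ if $\xi_j\neq0$. Up to scaling, the only linear relation among $\ell_1,\dots,\ell_d$ is $\sum\ell_j=0$. So all $d$ eigenvalues are equal, and the claim follows.

\subsection*{Step 5: the contradiction}
For $\beta\in J\cup\{0\}$, define $w_\beta$ by
\begin{equation}\label{wbeta}
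\frac1{|D|}\sum_{y\in D}\bar y^\beta h(y\zeta)=\zeta^\beta w_\beta(x(\zeta)).
\end{equation}
The left side is the part of $h$ in the class of $\beta$. By \eqref{lifts}, the points of $B$ in this class have the form $\beta+\sum t_j\alpha_j$ with $t_j\in\{0,1\}$. So $w_\beta$ has spectrum in $\Sigma$, and $\hat w_\beta(0)=\hat h(\beta)$.

From $0\leq h\leq u_0$ we get $|w_\beta|\leq\|\varphi\|_\infty\Phi$. In particular $w_\beta$ and its gradient vanish at $0$. Differentiating \eqref{wbeta} twice in $x_1$ at the identity, and using Step 4, we find
\[
\partial_1^2w_\beta(0)=\frac1{|D|}\sum_{y\in D}\bar y^\beta\varphi(y)H_{11}(y)=\sum_\gamma\hat\varphi(\gamma)\hat H_{11}(\beta-\gamma)\longrightarrow\theta\,\hat\varphi(\beta).
\]
By \eqref{quad}, $|\hat h(\beta)-\theta\hat\varphi(\beta)|\leq\delta/3+o(1)$ for all $\beta\in J\cup\{0\}$. Since $\hat\varphi(0)=1$ and $|\hat\varphi(\beta)|\leq1$, this gives
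\[
|\hat h(\beta)-\hat h(0)\hat\varphi(\beta)|\leq2\delta/3+o(1),\qquad\beta\in J .
\]
This contradicts \eqref{far}. \qed

\section{Example of a non-saturated extreme point}\label{secex}

We write $(z,w)$ for $(z_1,z_2)$. Let
\[
p=30+9(z+z^2+zw^2+z^2w^2)-14(w+z^3w)-18(zw+z^2w)-z^3-w^2 .
\]
This polynomial has bidegree $(3,2)$, and $p-\tp=30(1-z^3w^2)$ is irreducible. The curve $X$ is parametrized by $(z,w)=(t^2,t^{-3})$, and
\[
p(t^2,t^{-3})=(2-t^3-t^{-3})(2-t-t^{-1})^2(4+t+t^{-1}).
\]
This is nonnegative for $t\in\T$. So by \eqref{fu}, $p$ has no zeros in $\D^2$ and $f=(p+\tp)/(p-\tp)\in PRPR_2$.

Ten of the twelve zeros lie on $\T$, so $I(p)=10$ and $p$ is not saturated. The other two zeros are $t=-2\pm\sqrt3$. They have different $z$-coordinates, so $\mcA=\operatorname{span}\{1,z\}$ interpolates arbitrary values there. By Theorem \ref{main}, $f$ is extreme.

One can also see this from Proposition \ref{face} alone. On $X$, an element of $W$ has the form
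\[
(2-t^3-t^{-3})(2-t-t^{-1})^2(b_0+b_1t+b_{-1}t^{-1}).
\]
No monomial of bidegree at most $(3,2)$ restricts to $t^{5}$ or $t^{-5}$, and this forces $b_0=4b_1=4b_{-1}$. Hence $W$ is spanned by $p$ and $a$.

\begin{proof}[Proof of Corollary \ref{conj}]
Suppose $n_2\leq1$ and $f$ is extreme. Then $\mcA=0$, so Theorem \ref{main} gives $Q=0$ and $c=1$. In particular $p$ is saturated.

All components of $X$, with at most one exception, are lines $z_1=\tau$. Here $\tau\in\T$, because $X$ misses $\D^2$ and $\sigma(\D^2)$. These lines are disjoint from one another, and by Lemma \ref{basic}(1) they meet the remaining component only on $\T^2$. So no two components are linked, and $c=1$ means that $a$ is irreducible. The case $n_1\leq1$ is symmetric.

In bidegree $(2,2)$ the conjecture fails by \eqref{reducible}. In all remaining cases $(n_1-1)(n_2-1)\geq2$, and Theorem \ref{count} provides an extreme point with $I(p)=2n_1n_2-2$.
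\end{proof}

\end{document}
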